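\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\tr}{\operatorname{tr}}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\title{Lifts of Hecke algebra elements to the BMW algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every element $h$ of the Hecke algebra of $\Sym_n$ has a unique lift $s(h)$ to the generic Birman--Murakami--Wenzl algebra $B_n(r,q)$ that annihilates the kernel of the quotient map. Dipper, Hu and Stoll found the coefficients of $s(h)$ in the graphical basis when $h$ is the symmetrizer or the antisymmetrizer. Our main result, Theorem~\ref{thm:main}, gives these coefficients for every $h$, as traces of explicit products in the Hecke algebra. It covers the traceless projector and the idempotents and matrix units of all partitions of $n$. We deduce the exact set of denominators for $n\geq6$, a corresponding formula for the Brauer algebra, and a dual basis for the Markov trace.

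\medskip\noindent
\emph{Keywords:} Birman--Murakami--Wenzl algebra, Hecke algebra, idempotent, traceless projector. \quad \emph{MSC:} 20C08, 17B37, 20G05.
\end{abstract}

\section{Introduction}

The idempotents of the group algebra $\mathbb{Q}\Sym_n$ can be written down coefficient by coefficient. Up to a scalar, the coefficient of a permutation in a primitive central idempotent is a character value, and its coefficient in a matrix unit is an entry of a representing matrix. The symmetrizer and antisymmetrizer are the two simplest instances. The Hecke algebra $H_n$ of type $A$ behaves in the same way. Under Schur--Weyl duality these elements split tensor space into irreducible modules for the general linear group or its quantum analogue.

For orthogonal and symplectic groups the symmetric group is replaced by Brauer's algebra \cite{brauer}, and in the quantum setting by the Birman--Murakami--Wenzl (BMW) algebra $B_n=B_n(r,q)$ of \cite{BW,murakami}. The Hecke algebra is a quotient $B_n/I$. For generic parameters the quotient map has a unique section $s\colon H_n\to B_n$ whose image annihilates $I$, see \cite{BB}. On tensor space $s(1)$ projects onto the traceless tensors, and the lifts of primitive idempotents project onto their irreducible summands.

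By work of Morton and Wassermann \cite{MW}, $B_n$ has a graphical basis consisting of one tangle for each Brauer diagram. Hu and Xiao \cite{HX} wrote such a basis in the form $T_uT_w\widehat{E_f}T_d$, where $f$ counts the horizontal edges in each row. They showed that the coefficients of the symmetrizer of $B_n$ are $q^{\ell(u)+\ell(w)+\ell(d)}c_f$ for certain scalars $c_f$. Dipper, Hu and Stoll \cite[main theorem]{DHS} then computed the $c_f$. This settles the lifts belonging to the partitions $(n)$ and $(1^n)$, where the braid generators act by scalars and only one unknown remains for each $f$.

Here we treat all partitions of $n$ at once. Let $\tau$ be the canonical trace of $H_n$, and let $*$ reverse words in the generators. Theorem~\ref{thm:main} states that, for every $h\in H_n$,
\[
\text{the coefficient of }T_uT_w\widehat{E_f}T_d\text{ in }s(h)\text{ is }\tau(K_fT_w^*T_u^*\,h\,T_d^*),
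\]
where $K_f\in H_n$ is an explicit product which does not depend on $h$. The theorem of \cite{DHS} is recovered by putting $T_i=q$ in $K_f$. The proof uses a different method. We let the braid group on $2n$ strands act on the ends of a tangle, express every coefficient through $\tau$ and this action, and derive a recursion in $f$. For the representations of $B_n$ that do not factor through $H_n$ we obtain the central idempotents in terms of a dual basis (Corollary~\ref{cor:dual}), but no closed formula for their individual coefficients.

Idempotents of $B_n$ have also been constructed by recursions, by Jucys--Murphy elements and by fusion \cite{BB,HS,IMO,LR}. These constructions give products in $B_n$ that still have to be expanded. For the Brauer algebra, Nazarov \cite{nazarov} gave such products for traceless Young symmetrizers, and sums of two contents already occur in his denominators. The element $s(1)$ of the Brauer algebra was obtained as the solution of a linear system in \cite{KMP}, as a polynomial in the sum of all contractions in \cite{BGH}, and by inverting a pairing of diagrams in \cite{HK}. Its coefficients are also accessible through the orthogonal Weingarten function \cite{CM,ZJ}. The formulas for that function use the symmetric group as a subalgebra of the Brauer algebra, whereas the $T_i$ do not satisfy the Hecke relation in $B_n$. We know of no earlier closed formula for the coefficients of $s(h)$ in $B_n$ for general $h$.

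\section{Preliminaries}

We fix conventions and collect the known facts that we need. Put $z=q-q^{-1}$ and $\delta=1+(r-r^{-1})/z$.

\begin{defn}[\cite{BW,murakami}]
The generic BMW algebra $B_n$ is the $\mathbb{Q}(r,q)$-algebra with generators $T_i^{\pm1},E_i$ $(1\le i<n)$, in which the $T_i$ satisfy the braid relations and
\begin{gather*}
T_i-T_i^{-1}=z(1-E_i),\qquad E_i^2=\delta E_i,\qquad E_iT_i=T_iE_i=r^{-1}E_i,\\
E_iE_jE_i=E_i,\qquad T_iT_jE_i=E_jE_i,\qquad E_iT_jE_i=rE_i\qquad(|i-j|=1).
\end{gather*}
\end{defn}

Kauffman's tangle algebra is spanned by tangle diagrams with $n$ ends in a top row and $n$ ends in a bottom row. These are taken up to regular isotopy and modulo the local forms of the relations for a crossing change, a curl and a closed loop. In a product $XY$ we place $X$ on top of $Y$. In the crossing $T_i$ the strand from lower left to upper right passes over. A strand is a \emph{cup}, a \emph{cap} or a \emph{through strand} according as it has two, no or one end in the top row.

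A tangle is \emph{layered} if it has no closed components and no self-crossings, and its strands can be ordered by height so that the higher strand passes over at each crossing. A layered tangle is determined by its Brauer diagram and the relative heights of those strands which cross in a minimal drawing of the diagram. Likewise, a layered braid is determined by its permutation and its order of heights.

\begin{thm}[\cite{MW}]\label{thm:MW}
The algebra $B_n$ is isomorphic to the tangle algebra. Any set consisting of one layered tangle for each Brauer diagram is a basis. The basis statement holds for the tangle algebra over any commutative ring with a unit $r$ and elements $z,\delta$ such that $r-r^{-1}=z(\delta-1)$. For $r=1$, $z=0$ one obtains the Brauer algebra with parameter $\delta$.
\end{thm}

We identify the two algebras. Permutations act on the right. For $w\in\Sym_n$ let $T_w$ be the product of the $T_i$ along a reduced word, and let $*$ be the antiautomorphism fixing all $T_i$ and $E_i$. For $0\le f\le n/2$ put $\widehat{E_f}=E_1E_3\cdots E_{2f-1}$. Let $\DD_f$ consist of all $d\in\Sym_n$ with
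\[
(1)d<(3)d<\dots<(2f-1)d,\qquad (2f+1)d<(2f+2)d<\dots<(n)d,
\]
and $(2k-1)d<(2k)d$ for $k\le f$. This set is called $\mathcal H_f$ in \cite{DHS}.

\begin{lemma}[\cite{HX}]
The set
\[
\BB=\{T_uT_w\widehat{E_f}T_d\mid 0\le f\le n/2,\ u\in\DD_f^{-1},\ w\in\Sym_{\{2f+1,\dots,n\}},\ d\in\DD_f\}
\]
is a basis of $B_n$.
\end{lemma}

In a braid $T_x$, a strand whose lower end lies further left passes over. Hence the elements of $\BB$ are the layered tangles obeying the following rules.
\begin{enumerate}
\item[(a)] Cups pass over through strands, and through strands pass over caps.
\item[(b)] Of two crossing through strands, the one with its upper end further right passes over.
\item[(c)] Of two crossing cups the left one passes over, and of two crossing caps the right one passes over.
\end{enumerate}

Let $I$ be the ideal generated by the $E_i$. It is spanned by the layered tangles having a cup. The quotient $H_n=B_n/I$ is the Hecke algebra, and we use the same letters for elements of $B_n$ and their images. Its canonical trace $\tau$ satisfies $\tau(T_xT_y)=1$ if $xy=1$ and $\tau(T_xT_y)=0$ otherwise. We also regard $\tau$ as a trace on $B_n$. The algebra $H_n$ has irreducible matrix representations $\rho^\lambda$, $\lambda\vdash n$, with characters $\chi^\lambda$, and
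\begin{equation}\label{eq:schur}
\tau=\sum_{\lambda\vdash n}\frac{\chi^\lambda}{\mathfrak s_\lambda},\qquad
\mathfrak s_\lambda=\prod_{\square\in\lambda}q^{c(\square)}[h(\square)].
\end{equation}
Here $c$ is the content, $h$ is the hook length and $[m]=(q^m-q^{-m})/z$; see \cite{GP}.

Since $B_n$ is semisimple \cite{BW,wenzl}, the ideal $I$ has a unique complementary ideal. This gives the following.

\begin{lemma}[cf.\ \cite{BB}]\label{lem:section}
Each $h\in H_n$ has a unique preimage $s(h)\in B_n$ with $Is(h)=s(h)I=0$. The map $s$ is linear and multiplicative, and $Xs(h)Y=s(XhY)$ for all $X,Y\in B_n$.
\end{lemma}

\section{Lifts of Hecke algebra elements}

Our goal is to expand $s(h)$ in the basis $\BB$. We first define the elements that enter the answer. For $a\le b$ put $T_{a,b}=T_aT_{a+1}\cdots T_{b-1}$ and $T_{b,a}=T_{a,b}^*$, so that $T_{a,a}=1$. The elements $L_k=T_{k,n}T_{n,k}$ are the Jucys--Murphy elements, numbered from the right. They commute with each other, and $L_k$ commutes with $T_i$ for $i>k$. In $H_n$ we have
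\begin{equation}\label{eq:JM}
L_k=1+z\sum_{j>k}T_{(k,j)},
\end{equation}
where $(k,j)$ is a transposition. For $1\le f\le n/2$ let
\begin{align*}
G_f&=T_f^{-1}-rL_{f+1},& A_f&=T_{2f-1,f}\,T_{2f,f+1},\\
C_f&=\sum_{i=1}^f C_{f,i},& C_{f,i}&=T_{2f+1-i,2f}\,T_{f,i}^{-1}\,T_{f,2f-1}.
\end{align*}
Let $\Delta_f=T_{w_0}$, where $w_0$ is the longest element of $\Sym_f$, and put
\[
N_f=A_1A_2\cdots A_f,\qquad U_f=\Delta_f^2N_f^{-1},\qquad N_0=U_0=1.
\]

\begin{lemma}\label{lem:inverse}
The element $G_f$ is invertible in $H_n$, and
\[
G_f^{-1}=(1-r^2L_fL_{f+1})^{-1}(T_f+rL_f).
\]
\end{lemma}
\begin{proof}
Put $J_f=T_fL_{f+1}$. Then $G_f=T_f^{-1}(1-rJ_f)$, $J_fT_f=L_f$ and $J_f^2=L_fL_{f+1}$. As $J_f$ does not involve the indeterminate $r$, the element $1-r^2J_f^2$ is invertible. Hence $G_f^{-1}=(1-r^2J_f^2)^{-1}(1+rJ_f)T_f$.
\end{proof}

Next we let a larger braid group act. Give the $k$-th top vertex the position $k$ and the $k$-th bottom vertex the position $-k$. Bend the bottom row upwards around the left side of the rectangle. The ends of a tangle then lie on one line, in the order
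\[
-n,\dots,-1,\ 1,\dots,n.
\]
The braid group on $2n$ strands acts on the vector space $B_n$ by stacking on this line. We call its generators $S_i$, $-n<i<n$. For $i>0$ they are given by
\[
S_iX=T_iX,\qquad S_{-i}X=XT_i,
\]
and $S_0$ interchanges the ends at $-1$ and $1$. In every $S_i$ the end moving to the right passes over the other one.

Let $M_i$ be the span of the tangles in which the two ends interchanged by $S_i$ are joined by a short arc without crossings. The curl and skein relations give
\begin{equation}\label{eq:skein}
S_iX=r^{-1}X\quad(X\in M_i),\qquad S_i^2X\equiv X+zS_iX \pmod{M_i}\quad(X\in B_n).
\end{equation}

We also need a second basis $\BB'$. It consists of the layered tangles in which the height of a strand increases with the position of its right-hand end on the line. These tangles obey (a), (b) and the reverse of (c). We write $[v]X$ and $[v]'X$ for the coefficient of $v$ in $X$ with respect to $\BB$ and $\BB'$. Both bases consist of the $T_x$, $x\in\Sym_n$, together with elements of $I$. Thus $[1]=[1]'=\tau$.

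\begin{lemma}\label{lem:pairs}
Let $i\ne0$. The elements of $\BB$ outside $M_i$ fall into pairs $\{v,S_iv\}$. Whenever $v$ and $S_iv$ both lie in $\BB$, they form such a pair, and
\[
[v](S_iX)=[S_iv]X,\qquad [S_iv](S_iX)=[v]X+z[S_iv]X
\]
for all $X\in B_n$. The same holds for $\BB'$ and every $i$, including $i=0$.
\end{lemma}
\begin{proof}
The basis elements whose Brauer diagram joins the two ends in question lie in $M_i$. They span it, by Theorem~\ref{thm:MW} for $n-1$.

In any other diagram the two ends belong to different strands. Interchanging the ends gives a second diagram, and the two strands cross in exactly one of the two diagrams. The interchange preserves the order of the ends of either strand relative to the ends of a third strand. If $i\neq0$, it also preserves the type of each strand. So all other crossings are prescribed in the same way in both diagrams, and the basis element with the extra crossing arises from the other one by applying $S_i$ or $S_i^{-1}$.

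By \eqref{eq:skein}, $S_i$ preserves $M_i$ and acts on each pair, modulo $M_i$, by the matrix
$\left(\begin{smallmatrix}0&1\\1&z\end{smallmatrix}\right)$. The remaining assertions follow.
\end{proof}

\begin{lemma}\label{lem:reduce}
For $T_uT_w\widehat{E_f}T_d\in\BB$ and $X\in B_n$ we have
\[
[T_uT_w\widehat{E_f}T_d]X=[\widehat{E_f}](T_w^*T_u^*XT_d^*).
\]
\end{lemma}
\begin{proof}
The conditions defining $\DD_f$ say that certain pairs are not inversions of $d$. They are therefore inherited by initial segments of a reduced word for $d$. So we can build $T_uT_w\widehat{E_f}T_d$ from $\widehat{E_f}$, one generator at a time, without leaving $\BB$. Apply the first formula of Lemma~\ref{lem:pairs} at each step.
\end{proof}

Let $R_f$ be the tangle without crossings which joins $k$ to $2f+1-k$ in both rows, for $k\le f$, and whose other strands are vertical. It lies in both bases. Put
\[
\phi_f(X)=[R_f]'X,
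\]
so that $\phi_0=\tau$. The next two lemmas express $[\widehat{E_f}]$ through $\phi_f$, and $\phi_f$ through $\tau$.

\begin{lemma}\label{lem:convert}
We have $[\widehat{E_f}]X=\phi_f(U_fXU_f^*)$ for all $X\in B_n$.
\end{lemma}
\begin{proof}
Let $d\in\DD_f$ be given by $(2k-1)d=k$ and $(2k)d=2f+1-k$ for $k\le f$. By induction on $f$, the word $N_f$ represents $d$, and it has $f(f-1)=\ell(d)$ letters. Hence $N_f=T_d$ and $R_f=N_f^*\widehat{E_f}N_f$. Lemma~\ref{lem:reduce} gives $[R_f]X=[\widehat{E_f}](N_fXN_f^*)$. It remains to prove that
\begin{equation}\label{eq:twist}
[R_f]X=\phi_f(\Delta_f^2X\Delta_f^2).
\end{equation}

Put two Brauer diagrams into the same class if they have the same through strands. In both bases, the tangles of a class arise from the same tangle of through strands, by laying a layered tangle of cups over it and a layered tangle of caps under it. Apply Theorem~\ref{thm:MW} to the cups alone and to the caps alone. It shows that each class spans the same subspace for $\BB$ as for $\BB'$.

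The class of $R_f$ spans $V=B_fR_fB_f$, where $B_f$ acts on the first $f$ strands. The diagrams in this class in which every cup and cap has exactly one end among the first $f$ vertices contribute
\[
T_xR_fT_y\ \text{ to }\BB',\qquad T_x^{-1}R_fT_y^{-1}\ \text{ to }\BB\qquad(x,y\in\Sym_f).
\]
In either basis the remaining elements of the class span $I_0R_fB_f+B_fR_fI_0$, where $I_0=I\cap B_f$. Now $\tau(\Delta_f^2T_x^{-1})=\tau(T_{w_0}T_{w_0x^{-1}})$ is $1$ for $x=1$ and $0$ otherwise (this is the familiar effect of a full twist, cf.\ \cite{kalman}). Therefore, for $Y,Y'\in B_f$,
\[
\phi_f(YR_fY')=\tau(Y)\tau(Y'),\qquad [R_f](YR_fY')=\tau(\Delta_f^2Y)\,\tau(Y'\Delta_f^2).
\]
This proves \eqref{eq:twist} on $V$.

The left side of \eqref{eq:twist} vanishes on all other classes. By Lemma~\ref{lem:pairs}, the span of the functionals $[T_xR_fT_y]'$ is stable under composition with $S_{\pm i}$ for $0<i<f$. It contains $\phi_f$, so it contains the right side of \eqref{eq:twist}. Hence the right side vanishes on the other classes as well.
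\end{proof}

Let $\beta_f$ be the braid which moves the ends at $-f,\dots,-1$, as a block, to the right over the ends at $1,\dots,2f$.

\begin{lemma}\label{lem:beta}
We have $\phi_f(X)=\tau(\beta_fX)$ for all $X\in B_n$.
\end{lemma}
\begin{proof}
Start with $R_f$. Move the ends at $-1,\dots,-f$, in this order and one step at a time, to the right \emph{under} the $2f$ ends of the cups. This gives tangles $v_0=R_f$ and $v_k=S_{i_k}^{-1}v_{k-1}$. The last of them consists of $n$ nested arcs, so it is the identity of $B_n$.

In each $v_k$ the only crossings are between one of the original cups and one of the original caps. The cup passes over, and it has the later right-hand end. Hence $v_k\in\BB'$, and Lemma~\ref{lem:pairs} gives $[v_{k-1}]'X=[v_k]'(S_{i_k}X)$. The claim follows, since $\beta_f=\cdots S_{i_2}S_{i_1}$.
\end{proof}

The parameter $r$ enters our recursion through the following identity.

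\begin{lemma}\label{lem:key}
We have $\tau(S_0^{-1}X)=r\,\tau(L_1X)$ for all $X\in B_n$.
\end{lemma}
\begin{proof}
Let $P$ be the subalgebra generated by the $T_i^{\pm1},E_i$ with $i\ge2$. By \cite[Lemma 3.1]{BW} and the skein relation,
\[
B_n=P+PT_1^{-1}P+PE_1P.
\]
The operator $S_0$ commutes with left and right multiplication by $P$, and $S_0^{-1}1=r$. Passing the end at $-1$ over or under the cup of $E_1$ shows that $S_1^{\pm1}S_0^{\pm1}E_1=1$. Hence $S_0^{-1}T_1^{-1}=E_1$ and $S_0^{-1}E_1=T_1$. Also $\tau(T_1P)=0$. Let $a,b\in P$.

For $X=a$ both sides equal $r\tau(a)$, by \eqref{eq:JM}. For $X=aE_1b$ the left side is $\tau(T_1ba)=0$, and the right side vanishes because $X\in I$. For $X=aT_1^{-1}b$ the left side is $\tau(aE_1b)=0$, and the right side is $r\tau(L_1T_1^{-1}ba)=r\tau(T_1L_2ba)=0$.
\end{proof}

\begin{prop}\label{prop:rec}
For $1\le f\le n/2$ and all $X\in B_n$,
\[
\phi_f(G_fX)=z\,\phi_{f-1}(A_fXC_f).
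\]
\end{prop}
\begin{proof}
Call $t_k$ and $b_k$ the ends which start at the positions $k$ and $-k$. After $\beta_f$ they are arranged as
\[
b_n,\dots,b_{f+1},\ t_1,\dots,t_f\ \big|\ t_{f+1},\dots,t_{2f},\ b_f,\dots,b_1,\ t_{2f+1},\dots,t_n,
\]
where the bar separates the negative from the positive positions. The strands of $b_1,\dots,b_f$ lie above all others, so we can slide braids of the $t_k$ underneath them. This gives
\[
\beta_f(T_f^{-1}X)=S_0^{-1}\beta_fX,\qquad \beta_f(L_{f+1}X)=L'\,\beta_fX,
\]
where $L'=T_{1,n}T_{n,2f}T_{f,2f}^{-1}T_{f,1}$. Indeed, $L'$ takes $t_{f+1}$ once around $t_{f+2},\dots,t_n$, passing under $b_f,\dots,b_1$ in both directions. By Lemmas~\ref{lem:beta} and~\ref{lem:key},
\[
\phi_f(G_fX)=r\,\tau\big((L_1-L')\,\beta_fX\big).
\]
We have $L_1=T_{1,n}T_{n,2f}T_{2f,f}T_{f,1}$. Changing one crossing at a time gives, in $H_n$,
\[
T_{2f,f}-T_{f,2f}^{-1}=z\sum_{j=f}^{2f-1}T_{2f,j+1}T_{f,j}^{-1}.
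\]
Since $T_{1,n}T_{n,j+1}=L_1T_{j+1,1}^{-1}$, it follows that in $H_n$
\[
L_1-L'=zL_1\sum_{j=f}^{2f-1}Q_j,\qquad Q_j=T_{j+1,1}^{-1}T_{f,j}^{-1}T_{f,1}.
\]
A second application of Lemma~\ref{lem:key} yields
\[
\phi_f(G_fX)=z\sum_{j=f}^{2f-1}\tau(S_0^{-1}Q_j\beta_fX).
\]
Fix $j$, and put $i=2f-j$ and $i'=2f+1-i$. By Lemma~\ref{lem:beta} it suffices to show that
\begin{equation}\label{eq:term}
\tau(S_0^{-1}Q_j\beta_fX)=\tau\big(\beta_{f-1}(A_fXC_{f,i})\big).
\end{equation}

The braid $S_0^{-1}Q_j\beta_f$ performs the following moves.
\begin{enumerate}
\item[(1)] The ends $b_f,\dots,b_1$ pass to the right over $t_1,\dots,t_{2f}$.
\item[(2)] The end $t_{f+1}$ passes to the right, over $t_{f+2},\dots,t_{2f}$ and under $b_f,\dots,b_{i+1}$.
\item[(3)] The end $b_i$ passes to the left, over every end it meets, until it reaches the position $-1$.
\end{enumerate}
Now $b_i$ and $t_f$ are at $-1$ and $1$, while $b_{i'}$ and $t_{f+1}$ are at $-i'$ and $i'$. As $\tau$ is a trace, it is invariant under $S_kS_{-k}^{-1}$ and its inverse, for $k>0$. These operators move the ends at $-k$ and $k$ one step outwards, both over or both under their neighbours. So we may append two more moves without changing the value of $\tau$.
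\begin{enumerate}
\item[(4)] The ends $b_{i'}$ and $t_{f+1}$ move outwards to $-2f$ and $2f$, passing under.
\item[(5)] The ends $b_i$ and $t_f$ move outwards to $-(2f-1)$ and $2f-1$, passing over in the first $f-1$ steps and under in the last $f-1$ steps.
\end{enumerate}
The positions $-2f,\dots,2f$ are then occupied by
\begin{equation}\label{eq:final}
b_{i'},\,b_i,\ \mathbf b',\ t_1,\dots,t_{f-1}\ \big|\ t_{f+2},\dots,t_{2f},\ \mathbf b,\ t_f,\,t_{f+1}.
\end{equation}
Here $\mathbf b'$ is the sequence $b_{2f},\dots,b_{f+1}$ without $b_{i'}$, and $\mathbf b$ is the sequence $b_f,\dots,b_1$ without $b_i$. All crossings in (1)--(5) are between different ones of the groups
\begin{equation}\label{eq:heights}
\mathbf b'\ >\ \{b_i,b_{i'}\}\ >\ \mathbf b\ >\ \{t_f,t_{f+1}\}\ >\ \{\text{the other }t_k\},
\end{equation}
and in each of them the strand from the higher group passes over.

Now consider the braid on the right side of \eqref{eq:term}. Left multiplication by $A_f$ moves $t_f,t_{f+1}$ to the right over $t_{f+2},\dots,t_{2f}$. Right multiplication by $C_{f,i}$ first moves $b_{i'}$ to $-2f$, under members of $\mathbf b'$. It then moves $b_i$ to $-(2f-1)$, over $b_{i+1},\dots,b_f$ and under $\mathbf b'$. Finally $\beta_{f-1}$ moves $\mathbf b$ to the right over $t_1,\dots,t_{f-1},t_{f+2},\dots,t_{2f}$. This braid also ends in the arrangement \eqref{eq:final}, and it is also layered according to \eqref{eq:heights}. So it equals the braid (1)--(5), which proves \eqref{eq:term}.
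\end{proof}

\begin{thm}\label{thm:main}
Define elements of $H_n$ by $K_0=1$ and
\[
K_f=z^f\,U_f^*\,(C_fC_{f-1}\cdots C_1)\,(A_1G_1^{-1})(A_2G_2^{-1})\cdots(A_fG_f^{-1})\,U_f
\]
for $1\le f\le n/2$. Then for every $h\in H_n$,
\[
s(h)=\sum_{f,u,w,d}\tau(K_fT_w^*T_u^*\,h\,T_d^*)\;T_uT_w\widehat{E_f}T_d,
\]
where the sum runs over the basis $\BB$.
\end{thm}
\begin{proof}
As $\tau$ is nondegenerate on $H_n$, there is a unique $F_f\in H_n$ with $\phi_f(s(h))=\tau(F_fh)$ for all $h$. Clearly $F_0=1$. Put $X=s(h)$ in Proposition~\ref{prop:rec}. By Lemma~\ref{lem:section},
\[
\tau(F_fG_fh)=z\,\tau(F_{f-1}A_fhC_f)=z\,\tau(C_fF_{f-1}A_fh)
\]
for all $h$. Hence
\begin{equation}\label{eq:F}
F_fG_f=z\,C_fF_{f-1}A_f.
\end{equation}
By Lemma~\ref{lem:inverse} and induction, $K_f=U_f^*F_fU_f$. Lemma~\ref{lem:convert} now gives
\[
[\widehat{E_f}]\,s(h)=\phi_f\big(s(U_fhU_f^*)\big)=\tau(K_fh).
\]
The theorem follows from Lemmas~\ref{lem:reduce} and~\ref{lem:section}.
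\end{proof}

The choice $h=1$ gives the traceless projector. For $\lambda\vdash n$ let $e^\lambda$ be the primitive central idempotent of $H_n$, and let $e^\lambda_{ab}$ be the matrix units belonging to $\rho^\lambda$. Their lifts are the primitive central idempotent and the matrix units of the corresponding simple component of $B_n$. Combining the theorem with \eqref{eq:schur}, we obtain the following.

\begin{cor}\label{cor:lambda}
Let $\lambda\vdash n$. The coefficients of $T_uT_w\widehat{E_f}T_d$ in $s(e^\lambda)$ and in $s(e^\lambda_{ab})$ are, respectively,
\[
\mathfrak s_\lambda^{-1}\,\chi^\lambda(T_d^*K_fT_w^*T_u^*)\qquad\text{and}\qquad
\mathfrak s_\lambda^{-1}\,\rho^\lambda(T_d^*K_fT_w^*T_u^*)_{ba}.
\]
\end{cor}

In the seminormal form with respect to $L_1,\dots,L_n$, the factor $1-r^2L_fL_{f+1}$ of Lemma~\ref{lem:inverse} is diagonal. So these formulas can be evaluated without solving any linear system.

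\begin{remark}
Let $\lambda=(n)$, so that $T_i\mapsto q$. Then
\[
U_f\mapsto1,\qquad A_f\mapsto q^{2f-2},\qquad C_f\mapsto\sum_{k=0}^{f-1}q^{2k},\qquad G_f\mapsto q^{-1}-rq^{2n-2f-2}.
\]
The scalars $c_f=\rho^{(n)}(K_f)$ therefore satisfy
\[
\frac{c_f}{c_{f-1}}=-\frac{(q-q^{-1})\,q^{2f-2}\sum_{k=0}^{f-1}q^{2k}}{rq^{2n-2f-2}-q^{-1}}.
\]
This is the main theorem of \cite{DHS}. For other partitions the coefficients need not be products of such simple factors. For $\lambda=(2,2)$ a computation with $2\times2$ matrices shows that the coefficient of $E_1E_3$ in $s(e^\lambda)$ is
\[
\frac{z^2\big(2pr^2+z[2]^2r+p^2\big)}{[2]^2[3]\,(1-rq^{-1})(1+rq)(1-r^2)},\qquad p=q^2+q^{-2}.
\]
\end{remark}

We give three applications. The first shows that for $n\ge6$ the formula is valid whenever the section $s$ exists, including at roots of unity and in positive characteristic. Put
\[
\Sigma_n=\{\pm q^j\mid |j|\le n-3\}\cup\{q^{2k-3},\,-q^{3-2k}\mid 3\le k\le n\}.
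\]

\begin{cor}\label{cor:split}
Let $n\ge6$, and let $R$ be a commutative ring in which $r$, $q$ and $z$ are units. The ideal $I$ has a complementary two-sided ideal in the BMW algebra over $R$ if and only if $1-r\varepsilon$ is a unit of $R$ for every $\varepsilon\in\Sigma_n$. In that case Theorem~\ref{thm:main} holds over $R$.
\end{cor}
\begin{proof}
We first find the eigenvalues of $J_f=T_fL_{f+1}$ for generic $q$. This element lies in the Hecke algebra on the last $k=n-f+1$ strands. Reverse the numbering of these strands and use the seminormal representation of shape $\lambda\vdash k$. Then $J_f$ preserves the span of the one or two standard tableaux which agree in the entries $1,\dots,k-2$. If the two remaining boxes have contents $c$ and $c'$, then $J_f^2=L_fL_{f+1}$ acts on this span by $q^{2(c+c')}$.

If the boxes lie in one row, $J_f$ acts by $q^{c+c'}$. If they lie in one column, it acts by $-q^{c+c'}$. Otherwise $J_f$ is not a scalar, because $T_f$ is not diagonal, and both values occur.

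Boxes in different rows satisfy $c+c'\le k-3$, and boxes in different columns satisfy $c+c'\ge3-k$. For adjacent boxes $c+c'$ is odd, and $|c+c'|\le2k-3$. So all eigenvalues of all $J_f$ lie in $\Sigma_n$.

Conversely, every element of $\Sigma_n$ is an eigenvalue of $J_1$. The hooks $(k,1^{n-k})$, $k\geq3$, and their conjugates give $q^{2k-3}$ and $-q^{3-2k}$. The two corners of a hook give $\pm q^j$ for all $|j|\le n-3$ with $j\equiv n-1\pmod 2$. The partitions $(n-1-m,2,1^{m-1})$ with $2\le m\le n-4$ have corners of contents $n-2-m$, $0$ and $-m$. They give $\pm q^j$ for all $|j|\le n-4$ with $j\equiv n\pmod2$.

Let $Z=\mathbb{Z}[r^{\pm1},q^{\pm1},z^{-1}]$. Up to a unit of $Z$, the determinant of $G_f$ in the regular representation of $H_n$ is thus a product of factors $1-r\varepsilon$ with $\varepsilon\in\Sigma_n$. For $f=1$ every such factor occurs.

Suppose that these factors are units of $R$. The elements $K_f$, and hence the lifts $s(T_x)$, are defined over the localization of $Z$ at these factors. They specialize to $R$, where they span a complementary ideal.

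Conversely, suppose that a complementary ideal exists. Then Lemma~\ref{lem:section} holds over $R$. So does Proposition~\ref{prop:rec}, since it is an identity between functionals defined over $Z$. Equation~\eqref{eq:F} gives $F_1G_1=z$. Hence the determinant of $G_1$ is a unit, and so is each of its factors.
\end{proof}

Over a field, the same parameters occur in the criteria of Rui and Si for semisimplicity \cite{RS1} and for Morita equivalence with a sum of Hecke algebras \cite{RS2}. A Morita criterion for the Brauer category over commutative rings is proved in \cite{HK}.

The second application is the classical limit. Let $W_f\subseteq\Sym_{2f}$ be the stabilizer of the pairing $\{1,2\},\dots,\{2f-1,2f\}$, and put $\Omega_j=\{2,4,\dots,2j-2\}\cup\{2j+1,\dots,n\}$.

\begin{cor}\label{cor:brauer}
Theorem~\ref{thm:main} holds for the Brauer algebra over $\mathbb{Q}(\delta)$, with $H_n$ replaced by $\mathbb{Q}(\delta)\Sym_n$ and
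\[
K_f=(-1)^f\Big(\sum_{x\in W_f}x\Big)\prod_{j=1}^f\Big(\delta+\sum_{i\in\Omega_j}\big((2j-1,i)+(2j,i)\big)\Big)^{-1}.
\]
The factors are ordered from left to right by increasing $j$.
\end{cor}
\begin{proof}
Put $r=q^{m-1}$ for a large integer $m$, and let $s_j=(j,j+1)$. By Lemma~\ref{lem:inverse} and \eqref{eq:JM}, the element $zG_j^{-1}$ is regular at $q=1$, with value
\[
-(1+s_j)\Big(m+\sum_{i>j+1}\big((j,i)+(j+1,i)\big)\Big)^{-1}.
\]
So the lifts $s(T_x)$ specialize at $q=1$, and by Theorem~\ref{thm:MW} they become the lifts in the Brauer algebra with $\delta=m$. At $q=1$ we have $U_f=N_f^{-1}$ and $U_f^*=N_f$. Hence $K_f$ becomes
\[
(N_fC_fN_{f-1}^{-1})\cdots(N_1C_1N_0^{-1})\,\prod_{j=1}^fN_j(zG_j^{-1})N_j^{-1}.
\]
The permutation $N_jC_{j,i}N_{j-1}^{-1}$ moves the $i$-th pair to the $j$-th place and keeps the order of the other pairs. The first product is therefore the sum of the $f!$ permutations of the pairs.

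The $j$-th factor of the second product is $-(1+s_{2j-1})$ times the $j$-th inverse in the statement. As $s_{2j-1}$ commutes with the earlier inverses, we can move all factors $1+s_{2j-1}$ to the left, where they complete the sum over $W_f$. The formula thus holds for all large integers $\delta=m$, and hence identically in $\delta$.
\end{proof}

Finally, let $\tr(X)$ be the value of the closure of $X$, that is, the unnormalized Markov trace. Consider the symmetric form $\langle X,X'\rangle=\tr(X^*X')$. By \cite{wenzl}, $\tr=\sum_\chi d_\chi\chi$, where $\chi$ runs over the irreducible characters of $B_n$ and the weights $d_\chi\ne0$ are given by a product formula. Write $d_\lambda$ for the weight of $\chi^\lambda$. Theorem~\ref{thm:main} gives all coefficients of
\[
Y=s\Big(\sum_{\lambda\vdash n}(\mathfrak s_\lambda d_\lambda)^{-1}e^\lambda\Big).
\]
By Lemma~\ref{lem:pairs}, every $v\in\BB'$ can be reached from $1$ by steps $S_i^{\pm1}$ that stay inside $\BB'$. Let $\gamma_v$ be the product of such a sequence of steps, so that $v=\gamma_v1$.

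\begin{cor}\label{cor:dual}
The basis dual to $\BB'$ with respect to $\langle\ ,\ \rangle$ is $\{\gamma_vY\mid v\in\BB'\}$. For every irreducible character $\chi$ of $B_n$, the corresponding primitive central idempotent is
\[
d_\chi\sum_{v\in\BB'}\chi(v^*)\,\gamma_vY.
\]
\end{cor}
\begin{proof}
By \eqref{eq:schur}, $\langle X,Y\rangle=\tau(X^*)=[1]'X$. The form glues two tangles along all $2n$ ends, after turning one of them over. A crossing can be slid from one tangle to the other, so each $S_i$ is self-adjoint. If $v$ and $S_i^{\pm1}v$ lie in $\BB'$, then $[S_i^{\pm1}v]'X=[v]'(S_i^{\pm1}X)$ by Lemma~\ref{lem:pairs}. By induction, $\langle X,\gamma_vY\rangle=[v]'X$ for all $v\in\BB'$. The second claim follows because the central idempotent $e_\chi$ satisfies $\langle v,e_\chi\rangle=d_\chi\chi(v^*)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BB} A.~Beliakova, C.~Blanchet, Skein construction of idempotents in Birman--Murakami--Wenzl algebras, Math. Ann. 321 (2001), 347--373.
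\bibitem{BW} J.~Birman, H.~Wenzl, Braids, link polynomials and a new algebra, Trans. Amer. Math. Soc. 313 (1989), 249--273.
\bibitem{brauer} R.~Brauer, On algebras which are connected with the semisimple continuous groups, Ann. of Math. 38 (1937), 857--872.
\bibitem{BGH} D.~V.~Bulgakova, Y.~O.~Goncharov, T.~Helpin, Construction of the traceless projection of tensors via the Brauer algebra, arXiv:2212.14496.
\bibitem{CM} B.~Collins, S.~Matsumoto, On some properties of orthogonal Weingarten functions, arXiv:0903.5143.
\bibitem{DHS} R.~Dipper, J.~Hu, F.~Stoll, Symmetrizers and antisymmetrizers for the BMW algebra, arXiv:1109.0342.
\bibitem{GP} M.~Geck, G.~Pfeiffer, Characters of Finite Coxeter Groups and Iwahori--Hecke Algebras, Oxford University Press, 2000.
\bibitem{HK} K.~Habiro, M.~Katada, Quasi-cellular categories and the structure of the Brauer category, arXiv:2609.34203.
\bibitem{HS} I.~Heckenberger, A.~Sch\"uler, Symmetrizer and antisymmetrizer of the Birman--Wenzl--Murakami algebras, arXiv:math/0002170.
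\bibitem{HX} J.~Hu, Z.~Xiao, On tensor spaces for Birman--Murakami--Wenzl algebras, J. Algebra 324 (2010), 2893--2922.
\bibitem{IMO} A.~P.~Isaev, A.~I.~Molev, O.~V.~Ogievetsky, Idempotents for Birman--Murakami--Wenzl algebras and reflection equation, arXiv:1111.2502.
\bibitem{kalman} T.~K\'alm\'an, Meridian twisting of closed braids and the Homfly polynomial, Math. Proc. Cambridge Philos. Soc. 146 (2009), 649--660.
\bibitem{KMP} O.~H.~King, P.~P.~Martin, A.~E.~Parker, On central idempotents in the Brauer algebra, arXiv:1609.01183.
\bibitem{LR} R.~Leduc, A.~Ram, A ribbon Hopf algebra approach to the irreducible representations of centralizer algebras, Adv. Math. 125 (1997), 1--94.
\bibitem{MW} H.~R.~Morton, A.~J.~Wassermann, A basis for the Birman--Wenzl algebra, manuscript (1989); revised by H.~R.~Morton, arXiv:1012.3116.
\bibitem{murakami} J.~Murakami, The Kauffman polynomial of links and representation theory, Osaka J. Math. 24 (1987), 745--758.
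\bibitem{nazarov} M.~Nazarov, Representations of twisted Yangians associated with skew Young diagrams, Selecta Math. 10 (2004), 71--129.
\bibitem{RS1} H.~Rui, M.~Si, Gram determinants and semisimplicity criteria for Birman--Wenzl algebras, arXiv:math/0607266.
\bibitem{RS2} H.~Rui, M.~Si, Singular parameters for the Birman--Murakami--Wenzl algebra, arXiv:1102.1055.
\bibitem{wenzl} H.~Wenzl, Quantum groups and subfactors of type $B$, $C$, and $D$, Comm. Math. Phys. 133 (1990), 383--432.
\bibitem{ZJ} P.~Zinn-Justin, Jucys--Murphy elements and Weingarten matrices, arXiv:0907.2719.
\end{thebibliography}

\end{document}
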